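\documentclass[reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title[Persistent Solutions for Two-Sex Population Models]
{Nonuniqueness and Instability of Persistent Solutions for Age-Structured Two-Sex Population Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uniqueness and stability of persistent (i.e. exponential) solutions are investigated for the classical age-structured pair-formation model with harmonic mean marriage function. Both are shown to fail. By treating intensities of the fertility as unknowns we obtain, for arbitrary death and divorce rates, infinitely many persistent solutions under a sharp condition on the marriageable ages, and any finite number of stable ones with prescribed growth rates. A unique persistent solution may be unstable, and solutions with periodic age distribution may bifurcate from it.
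\end{abstract}

\keywords{Age structure, two-sex problem, pair formation, persistent solutions, bifurcation.
\\
{\it Mathematics Subject Classifications (2020)}: 35B32, 35B35, 45G10, 92D25.}

\maketitle

\section{Introduction}

\noindent We are concerned with the long-term growth of a population whose members reproduce in monogamous couples. The classical model for this, due to Fredrickson \cite{Fredrickson} and Hoppensteadt \cite{Hoppensteadt}, reads
\begin{align}
&\partial_t f+\partial_x f+\mu_f(x) f=\int\big((\mu_m+\sigma)p-\Phi(f,m)\big)\,\rd y\ ,\label{f}\\
&\partial_t m+\partial_y m+\mu_m(y) m=\int\big((\mu_f+\sigma)p-\Phi(f,m)\big)\,\rd x\ ,\label{m}\\
&\partial_t p+\partial_x p+\partial_y p+(\mu_f+\mu_m+\sigma)p=\Phi(f,m)\ ,\label{p}\\
&f(t,0)=\theta B(t)\ ,\quad m(t,0)=(1-\theta)B(t)\ ,\quad p(t,0,y)=p(t,x,0)=0\ ,\label{bc}\\
&B(t)=\iint\beta(x,y)\,p(t,x,y)\,\rd x\,\rd y\ .\label{B}
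\end{align}
The unknowns are the densities $f(t,x)$ of single females of age $x$, $m(t,y)$ of single males of age $y$, and $p(t,x,y)$ of couples. The death rates are $\mu_f$ and $\mu_m$, the divorce rate is $\sigma(x,y)$, the fertility is $\beta(x,y)$, and $\theta$ is the fraction of girls among the newborns. For the marriage function we take the usual harmonic mean (see \cite{Hadeler89,PS})
\begin{equation}\label{Phi}
\Phi(f,m)(x,y)=2\rho(x,y)\,\frac{h(x)f(x)\,g(y)m(y)}{N(f,m)}\ ,\qquad N(f,m):=\int (hf+gm)\,\rd a\ ,
\end{equation}
in which $h$ and $g$ weigh the participation of each age in the marriage market and $\rho$ expresses preferences. The system is homogeneous of degree one. The role of equilibria is therefore played by \emph{persistent solutions} $e^{\lambda t}u$ with a time-independent $u=(f,m,p)\ge 0$, $u\ne0$, and a \emph{growth rate} $\lambda\in\R$. We identify those that differ by a constant factor.

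For one sex, the theorem of Sharpe, Lotka, and Feller \cite{Feller} states that there is exactly one persistent solution and that it describes the eventual behavior of every population able to reproduce. The vital rates thus determine the growth rate, and the initial age distribution is forgotten. Whether this carries over to two sexes is the central mathematical question in what demographers call the two-sex problem. For age-independent rates it was answered by Hadeler, Waldst\"atter, and W\"orz-Busekros \cite{HWW}: a persistent two-sex solution, if there is one, is unique and globally attracting. With age structure, existence of persistent solutions was proved by Pr\"u\ss\ and Schappacher \cite{PS} and, for other marriage functions and variants of the model, by Martcheva \cite{Martcheva}, Inaba \cite{Inaba00}, and Zacher \cite{Zacher}. To the best of our knowledge their uniqueness and their stability have remained open; accounts of the subject are given in \cite{Hadeler12,IMM,Inaba17}. The closest results we know concern different models. Pollak \cite{Pollak} showed by examples that his discrete-time model can have several equilibria, and oscillations caused by competition for mates were reported for two-sex projection models by Caswell and Weeks \cite{CaswellWeeks} and by Chung \cite{Chung}.

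Our approach is taken from Walker's study \cite{Walker} of equilibria of one-sex populations with age structure and diffusion, which in turn extends work of Cushing \cite{Cushing0,CushingI}. There one integrates along age, so that only a condition on the net reproduction remains, and writes the fertility as a fixed shape times an intensity $n$, which is then solved for. In the present setting one may prescribe $B(t)=e^{\lambda t}$ and solve \eqref{f}--\eqref{bc} without reference to the fertility. If $e^{\lambda t}p_\lambda$ is the resulting density of couples, then \eqref{B} becomes
\begin{equation}\label{R}
R(\lambda;\beta):=\iint\beta\, p_\lambda\,\rd x\,\rd y=1\ .
\end{equation}
This net reproduction number is linear in $\beta$. We use several shapes $b_j$ at once, each with its own intensity, and put $\beta=\sum_j n_jb_j$. Requiring \eqref{R} for several growth rates then gives a linear system for the $n_j$. It can have a positive solution because $p_\lambda$, in contrast to the one-sex case, need not decrease with $\lambda$: in a slowly growing population the old outnumber the young on the marriage market.

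In this way we answer both questions in the negative. Suppose that the youngest marriageable ages of the two sexes add up to less than the oldest marriageable age. Then, for arbitrary death and divorce rates, there is a smooth fertility with infinitely many persistent solutions (Theorem~\ref{T1}). The condition on the ages is sharp (Proposition~\ref{P3}). Moreover, any finite set of real numbers occurs as a set of growth rates of \emph{stable} persistent solutions, and such multistability holds on an open set of data (Theorem~\ref{T2}). In particular, the same rates may lead to exponential growth or to extinction according to the initial age distribution. Finally, a unique persistent solution can be unstable, and there can be solutions whose age distribution oscillates forever (Theorem~\ref{T3}).

Section~\ref{S2} contains the general framework, the nonuniqueness theorem, and criteria for stability and instability in terms of a scalar renewal equation. These criteria are applied in Section~\ref{S3}.

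\section{General Formulation}\label{S2}

We write $\hat k(z):=\int_0^\infty k(a)e^{-za}\,\rd a$ and $(k*v)(t):=\int_0^\infty k(a)v(t-a)\,\rd a$. The notation $F\asymp G$ means that $C^{-1}G\le F\le CG$ for a constant $C>0$.

Let $a_m\in(0,\infty)$ be an age beyond which nobody marries or reproduces. Older individuals matter only as spouses of younger ones, and the ages of newlyweds differ by less than $a_m$. We thus obtain a closed system by considering singles and couples on
$$
J:=(0,a_m)\ ,\qquad \Om:=\big\{(x,y)\in(0,\infty)^2\,;\ \min\{x,y\}<a_m\,,\ |x-y|<a_m\big\}\ ,
$$
respectively. We always assume that
\begin{equation}\label{data}
\begin{aligned}
&\theta\in(0,1)\ ,\quad \mu_f,\mu_m\in L_\infty^+(0,2a_m)\ ,\quad \sigma\in L_\infty^+(\Om)\ ,\\
&h,g\in L_\infty^+(J)\setminus\{0\}\ ,\quad \rho,\beta\in L_\infty^+(J^2)\ ,
\end{aligned}
\end{equation}
and extend $h,g,\rho,\beta$ by zero. We put $\kappa(x,y):=\mu_f(x)+\mu_m(y)+\sigma(x,y)$ and
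$$
\ell_f(a):=\theta e^{-\int_0^a\mu_f}\ ,\quad \ell_m(a):=(1-\theta)e^{-\int_0^a\mu_m}\ ,\quad
\Pi(x,y,c):=e^{-\int_0^c\kappa(x-r,y-r)\,\rd r}\ .
$$
If rates are given for all ages, a persistent solution extends to the older ages by linear transport. The extension is integrable if $e^{-\lambda a}\ell_f$ and $e^{-\lambda a}\ell_m$ are. This holds for every $\lambda>0$, and for every $\lambda\in\R$ if the life span is finite.

We shall also use the system obtained from \eqref{f}--\eqref{B} by multiplying the right-hand sides of \eqref{f} and \eqref{m} by $\eta\in[0,1]$. We call it the \emph{$\eta$-system}. For $\eta>0$ it is equivalent to the original system with $(h,g,\beta)$ replaced by $(\eta h,\eta g,\beta/\eta)$, as is seen on replacing $p$ by $\eta p$. By the \emph{data} we mean $\eta$ and the quantities in \eqref{data}, the functions being measured in $L_\infty$.

\subsection{Preliminaries}

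Let $X:=L_1(J)\times L_1(J)\times L_1(\Om)$ with positive cone $X^+$. Solutions are understood along characteristics. If $\Phi$ is omitted, the system is linear and can be solved explicitly, first for $p$, then for $B$, and then for $f$ and $m$. This gives a positive $C_0$-semigroup on $X$ depending continuously on the data in operator norm, locally uniformly in time. The map $\Phi$, extended by zero where $N=0$, is Lipschitz on $X^+$ and smooth where $N>0$, and for $f,m\ge0$ it satisfies
\begin{equation}\label{hazard}
\int\Phi\,\rd y\le C_0f\ ,\quad \int\Phi\,\rd x\le C_0m\ ,\qquad C_0:=2\|\rho\|_\infty\big(\|h\|_\infty+\|g\|_\infty\big)\ .
\end{equation}
The variation-of-constants formula and the contraction principle hence yield a global semiflow $S_t$ on $X^+$ that is homogeneous of degree one (cf. \cite{IMM}). If $N>0$ along the orbit of $u$ up to time $T$, then $S_T$ is defined and smooth on a neighborhood of $u$ in $X$, and $S_T$ and $DS_T$ are jointly continuous with respect to the initial value and the data.

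A persistent solution $e^{\lambda t}u_*$ is called \emph{stable} if there are $C,\delta>0$ such that for each $u\in X^+$ close to $u_*$ there is $\xi>0$ with
\begin{equation}\label{stable}
|\xi-1|+e^{\delta t}\,\big\|e^{-\lambda t}S_t(u)-\xi u_*\big\|\le C\|u-u_*\|\ ,\quad t\ge0\ .
\end{equation}
It is called \emph{unstable} if $u_*/\|u_*\|$ is not Lyapunov stable for the evolution of the \emph{age distributions} $S_t(u)/\|S_t(u)\|$, $u\in X^+$.

We say that $u\in X^+$ is a \emph{$\lambda$-state} if $e^{\lambda t}u$ satisfies all equations of the $\eta$-system except possibly \eqref{B}, with $B(t):=e^{\lambda t}$ in \eqref{bc}. This notion does not involve $\beta$.

\begin{lem}\label{L1}
For each $\lambda\in\R$ and $\eta\in[0,1]$ there is a $\lambda$-state. Every $\lambda$-state $(f,m,p)$ satisfies
\begin{equation}\label{bounds}
e^{-\eta C_0a}\le\frac{f(a)}{e^{-\lambda a}\ell_f(a)}\le1\ ,\qquad e^{-\eta C_0a}\le\frac{m(a)}{e^{-\lambda a}\ell_m(a)}\le 1\ ,\qquad a\in J\ ,
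\end{equation}
and
\begin{equation}\label{pl}
p(x,y)=\int_0^{\min\{x,y\}}e^{-\lambda c}\,\Pi(x,y,c)\,\Phi(f,m)(x-c,y-c)\,\rd c\ .
\end{equation}
Up to a positive factor, the persistent solutions are given precisely by the $\lambda$-states with $\iint\beta p=1$.
\end{lem}

\begin{proof}
Formula \eqref{pl} is \eqref{p} integrated along characteristics. Integrating \eqref{p} with respect to $y$ and adding $\eta$ times the result to the equation for $f$ gives
\begin{equation}\label{balance}
f(x)+\eta\int p(x,y)\,\rd y=e^{-\lambda x}\ell_f(x)\ ,\quad x\in J\ .
\end{equation}
This implies the upper bound for $f$. The lower bound follows from $f'\ge-(\lambda+\mu_f+\eta C_0)f$, which is due to \eqref{hazard}. The same applies to $m$. For a persistent solution the right-hand side of \eqref{balance} is multiplied by $B(0)$. If $B(0)$ were zero, we would get $f=m=0$ and then $p=0$. This proves the last assertion.

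As for existence, let $\mathcal{C}\subset C(\bar J)^2$ be the closed convex set defined by \eqref{bounds}. Given $(\tilde f,\tilde m)\in\mathcal{C}$, replace $\Phi$ in \eqref{pl} and in the equation for $f$ by $H(x,y)f(x)$, where
$$
H(x,y):=2\rho(x,y)h(x)g(y)\tilde m(y)/N(\tilde f,\tilde m)\ .
$$
Eliminating $p$ leaves a linear Volterra integro-differential equation for $f$ with bounded nonnegative kernel and $f(0)=\theta$. Its unique solution is positive and obeys \eqref{bounds} by the above argument, since $\int H\,\rd y\le C_0$. It depends continuously on $(\tilde f,\tilde m)$, and its derivative is bounded uniformly on $\mathcal{C}$. Define $m$ in the same way with the sexes interchanged. By Schauder's theorem the map $(\tilde f,\tilde m)\mapsto(f,m)$ has a fixed point in $\mathcal{C}$. There both substitutes for $\Phi$ equal $\Phi(f,m)$. The two versions of $p$ thus coincide, and $(f,m,p)$ is a $\lambda$-state.
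\end{proof}

\subsection{Persistent Solutions}

The bounds \eqref{bounds} are uniform in $\lambda$. This is all we need to know about the marriage market in order to disprove uniqueness.

\begin{thm}\label{T1}
Let $\theta,\mu_f,\mu_m,\sigma,\rho$ be as in \eqref{data} with $\inf_{J^2}\rho>0$. Let $h,g\in C_c^\infty(J)$ be positive exactly on the intervals $(\alpha_f,\omega_f)$ and $(\alpha_m,\omega_m)$, respectively, and zero elsewhere. Suppose that
\begin{equation}\label{ages}
\alpha_f+\alpha_m<\omega:=\max\{\omega_f,\omega_m\}\ .
\end{equation}
Then, given any $\lambda_0\in\R$, there is a nonnegative $\beta\in C_c^\infty(J^2)$ for which \eqref{f}--\eqref{B} has infinitely many persistent solutions, with growth rates $\lambda_0>\lambda_1>\lambda_2>\dots$.
\end{thm}

\begin{proof}
For each $\lambda$ choose a $\lambda$-state with third component $p_\lambda$ and define $R(\lambda;\cdot)$ by \eqref{R}. Since $\alpha_f+\alpha_m<\omega<\omega_f+\omega_m$, the rectangle $(\alpha_f,\omega_f)\times(\alpha_m,\omega_m)$ contains a closed square $D$ whose center satisfies $x_*+y_*=\omega$. Let $8r$ be its side length and put $s_0:=1/r$. From \eqref{bounds} and \eqref{pl} we obtain, uniformly for $(x,y)\in D$ and $s\ge s_0$,
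\begin{equation}\label{asymp}
p_{-s}(x,y)\asymp\frac{e^{s(x+y)}\int_0^\infty h(x-c)g(y-c)e^{-sc}\,\rd c}{\int_0^\omega(h+g)(a)\,e^{sa}\,\rd a}\asymp\frac{e^{-s(\omega-x-y)}}{\gamma(s)}\ ,
\end{equation}
where
$$
\gamma(s):=s\int_0^\omega(h+g)(a)\,e^{-s(\omega-a)}\,\rd a\ .
$$
Here we used that the integral in the numerator is comparable to $1/s$. The function $h+g$ vanishes to infinite order at $\omega$ and is positive just below $\omega$. Therefore,
\begin{equation}\label{gamma}
s^j\gamma(s)\to0\quad\text{and}\quad e^{\delta s}\gamma(s)\to\infty\qquad\text{as } s\to\infty
\end{equation}
for all $j\ge0$ and $\delta>0$.

Take a smooth $\psi\ge0$ with support in $[1,2]$ and integral one, and set
$$
\beta^s(x,y):=\frac{s}{r}\,\psi\Big(\frac{x-x_*}{r}\Big)\,\psi\big(s(\omega-x-y)\big)\ ,\quad s\ge s_0\ .
$$
This function has integral one, it is supported in $D\cap\{1\le s(\omega-x-y)\le2\}$, and $\|\beta^s\|_{C^j}\le C_js^{j+1}$. By \eqref{asymp} we have $R(-s;\beta^s)\asymp1/\gamma(s)$ and $R(-s';\beta^s)\le Ce^{-s'/s}/\gamma(s')$ for $s'\ge s_0$. Putting $b^s:=\beta^s/R(-s;\beta^s)$, we deduce from \eqref{gamma} that
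\begin{equation}\label{limits}
\lim_{s\to\infty}\|b^s\|_{C^j}=0\quad\text{for each } j\ ,\qquad \lim_{s'\to\infty}R(-s';\beta^s)=0\quad\text{for each } s\ .
\end{equation}
Let $b_0:=\beta^{s_0}/R(\lambda_0;\beta^{s_0})$, which makes sense as $p_{\lambda_0}>0$ on $D$. Owing to \eqref{limits} we can choose $s_1,s_2,\dots$ successively so large that $\lambda_j:=-s_j<\lambda_{j-1}$ and $b_j:=b^{s_j}$ satisfy
$$
\|b_j\|_{C^j}\le2^{-j}\ ,\qquad R(\lambda_i;b_j)+R(\lambda_j;b_i)\le2^{-j-3}\quad\text{for } 0\le i<j\ .
$$
The infinite matrix $\big(R(\lambda_i;b_j)\big)_{i,j\ge0}$ has ones on the diagonal, and the other entries of row $i$ add up to at most $(i+1)2^{-i-3}\le1/8$. By a Neumann series in $\ell_\infty$, the system
$$
\sum_{j\ge0}R(\lambda_i;b_j)\,n_j=1\ ,\quad i\ge0\ ,
$$
has a solution with $|n_j-1|\le1/7$ for all $j$. Then $\beta:=\sum_jn_jb_j$ is smooth, nonnegative, and supported in $D$, and $R(\lambda_i;\beta)=1$ for all $i$. Lemma~\ref{L1} completes the proof.
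\end{proof}

\begin{rem}\label{R1}
The proofs of Lemma~\ref{L1} and Theorem~\ref{T1} are unchanged if $\rho\in L_\infty(J^2)$ depends continuously on $(f,m)$, is homogeneous of degree zero, and stays between two positive constants. The theorem thus also holds if the harmonic mean of $\int hf$ and $\int gm$ is replaced by their minimum or by any power mean of negative order.
\end{rem}

\subsection{Stability Theory}

In each of the following two situations the system reduces to a scalar equation:
\begin{itemize}
\item[(I)] $\eta=0$, the other data being arbitrary;
\item[(II)] $\eta=1$, $\theta=1/2$, $g=h$, $\rho\equiv1$, and $\mu_f=\mu_m=:\mu$ and $\sigma$ are constant.
\end{itemize}
In case (I) we put $\pi_f:=\ell_f$ and $\pi_m:=\ell_m$. In case (II) we let $\chi_\tau$, $\tau>0$, solve
\begin{equation}\label{chi}
\chi_\tau'=(\mu+\sigma)(1-\chi_\tau)-\tau h\chi_\tau\ ,\qquad\chi_\tau(0)=1\ ,
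\end{equation}
and put $\pi_f(a):=\pi_m(a):=\frac12e^{-\mu a}\chi_1(a)$. In both cases let $k_f:=h\pi_f$, $k_m:=g\pi_m$, $k:=k_f+k_m$, and, for $c>0$,
$$
G(x,y,c):=2\rho(x-c,y-c)\,k_f(x-c)\,k_m(y-c)\,\Pi(x,y,c)\ .
$$
Consider the formulas
\begin{equation}\label{lift}
\begin{aligned}
&f(t,x)=\pi_f(x)B(t-x)\ ,\qquad m(t,y)=\pi_m(y)B(t-y)\ ,\\
&p(t,x,y)=B(t-x)B(t-y)\int_0^\infty\frac{G(x,y,c)}{(k*B)(t-c)}\,\rd c\ ,
\end{aligned}
\end{equation}
and the renewal equation
\begin{equation}\label{ren}
B(t)=\iiint\beta(x,y)\,G(x,y,c)\,\frac{B(t-x)B(t-y)}{(k*B)(t-c)}\,\rd c\,\rd x\,\rd y\ .
\end{equation}
Both involve $B$ only on $[t-2a_m,t]$.

\begin{lem}\label{L2}
Suppose {\rm(I)} or {\rm(II)}. If $B$ is a positive continuous solution of \eqref{ren} on $(-\infty,0]$ or on $\R$, then \eqref{lift} defines a nonnegative solution of the $\eta$-system there. In case {\rm(I)}, conversely, each solution for $t\ge0$ with $N>0$ satisfies \eqref{lift} and \eqref{ren} for $t\ge2a_m$.
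\end{lem}

\begin{proof}
If $f$ and $m$ are as in \eqref{lift}, then $N=k*B$, the formula for $p$ is \eqref{p} integrated along characteristics, and \eqref{ren} is \eqref{B}. In case (I) the formulas for $f$ and $m$ are the first two equations integrated along characteristics, so both claims follow. In case (II) we have $f=m$ and hence $\int\Phi\,\rd y=hf$. Thus $\bar p:=\int p\,\rd y$ solves $\partial_t\bar p+\partial_x\bar p+\kappa\bar p=hf$ with $\bar p(t,0)=0$, so that $\bar p=\frac12e^{-\mu x}(1-\chi_1(x))B(t-x)$ by \eqref{chi}. Using \eqref{chi} once more we obtain \eqref{f}, and likewise \eqref{m}.
\end{proof}

Inserting $B(t)=e^{\lambda t}$ into \eqref{lift} gives a $\lambda$-state $u_\lambda$ with net reproduction number
\begin{equation}\label{Rl}
R(\lambda;\beta)=\frac{1}{\hat k(\lambda)}\iiint\beta\,G\,e^{-\lambda(x+y-c)}\,\rd c\,\rd x\,\rd y\ .
\end{equation}
Assuming this number to be positive, we introduce the probability densities
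$$
q(a):=\frac{k(a)e^{-\lambda a}}{\hat k(\lambda)}\ ,\qquad P(x,y,c):=\frac{\beta(x,y)\,G(x,y,c)\,e^{-\lambda(x+y-c)}}{\hat k(\lambda)\,R(\lambda;\beta)}\ .
$$
Let $\E$ denote the expectation with respect to $P$, and let $P_x,P_y,P_c$ be the marginal densities. For $B(t)=e^{\lambda t}v(t)$ equation \eqref{ren} takes the form
\begin{equation}\label{Q}
v=R(\lambda;\beta)\,Q(v)\ ,\qquad Q(v)(t):=\E\left[\frac{v(t-x)\,v(t-y)}{(q*v)(t-c)}\right]\ .
\end{equation}
We have $Q(1)=1$ and $DQ(1)w=K*w$, where $K:=P_x+P_y-P_c*q$ is supported in $[0,2a_m]$. The characteristic function is
\begin{equation}\label{Delta}
\Delta(z):=1-\hat K(z)=1-\E\big[e^{-zx}+e^{-zy}-\hat q(z)e^{-zc}\big]\ .
\end{equation}
It is entire, vanishes at $0$, and has finitely many zeros in each half-plane $\re z\ge\gamma$. Let $\mathcal{R}$ be the resolvent kernel, that is, $\mathcal{R}=K+K*\mathcal{R}$ with $\mathcal{R}=0$ for negative arguments. We use two forms of the Paley--Wiener theorem (see \cite[Chapters 2 and 7]{GLS}). If $\Delta$ has no zero in $\re z\ge\gamma$, then $e^{-\gamma t}\mathcal{R}\in L_1(\R^+)$. If $\delta>0$ and the only zero in $\re z\ge-\delta$ is a simple one at $0$, then $e^{\delta t}\big(\mathcal{R}-1/\Delta'(0)\big)\in L_1(\R^+)$.

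The next two propositions are instances of the principle of linearized stability for homogeneous equations (cf. \cite{Webb}). We prove them because we need to keep track of positivity and of the dependence on the data.

\begin{prop}\label{P1}
Suppose {\rm(I)} or {\rm(II)} and $R(\lambda;\beta)=1$. If $\Delta$ has a zero with positive real part, then $e^{\lambda t}u_\lambda$ is unstable.
\end{prop}

\begin{proof}
Let $z_0$ be a zero with maximal real part $\gamma>0$. Let $Z$ be the space of continuous functions $w$ on $(-\infty,0]$ with finite norm $\sup_t e^{-3\gamma t/2}|w(t)|$. The operator $1-K*$ has the bounded inverse $1+\mathcal{R}*$ on $Z$. Writing $Q(1+w)=1+K*w+Q_*(w)$, we have, for small $w_1,w_2$,
$$
|Q_*(w_1)-Q_*(w_2)|(t)\le C\sup\big(|w_1|+|w_2|\big)\,\sup|w_1-w_2|\ ,
$$
the suprema being taken over $[t-2a_m,t]$. The function $v=1+\ve\re e^{z_0t}+w$ solves \eqref{Q} if
$$
w=(1+\mathcal{R}*)\,Q_*\big(\ve\re e^{z_0t}+w\big)\ .
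$$
For small $\ve>0$ the right-hand side is a contraction of the ball of radius $\ve$ in $Z$. We obtain a positive nonconstant solution $v$ with $v(t)\to1$ as $t\to-\infty$. By Lemma~\ref{L2} it yields a solution $u(t)\in X^+$, $t\le0$, with $e^{-\lambda t}u(t)\to u_\lambda$ as $t\to-\infty$. As $v$ is not constant, $u(t_0)$ is not a multiple of $u_\lambda$ for some $t_0$. The age distribution of $u(t_0)$ is thus reached from age distributions arbitrarily close to that of $u_\lambda$.
\end{proof}

\begin{prop}\label{P2}
Suppose {\rm(I)} and $R(\lambda;\beta)=1$, and let the only zero of $\Delta$ in $\re z\ge0$ be a simple one at $0$. Then, for all sufficiently close data, in particular for small $\eta>0$, there is exactly one persistent solution with age distribution near that of $u_\lambda$. It is stable, and its growth rate depends continuously on the data.
\end{prop}

\begin{proof}
Put $V(t):=e^{-\lambda t}DS_t(u_\lambda)$. By homogeneity this is a semigroup with $V(t)u_\lambda=u_\lambda$. Given $\dot u\in X$, let $e^{\lambda t}w(t)$ be the birth rate \eqref{B} of $DS_t(u_\lambda)\dot u$, and set $w:=0$ for $t<0$. Then $|w|\le C\|\dot u\|$ on $[0,2a_m]$, and Lemma~\ref{L2} gives $w=K*w$ for $t\ge2a_m$. Hence $r:=w-K*w$ is supported in $[0,2a_m]$ and bounded by $C\|\dot u\|$. From $w=r+\mathcal{R}*r$ we get, for some $\delta>0$,
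$$
|w(t)-\phi(\dot u)|\le Ce^{-\delta t}\|\dot u\|\ ,\qquad\phi(\dot u):=\frac{1}{\Delta'(0)}\int r\,\rd t\ ,
$$
where $\phi$ is a bounded linear functional. For $t\ge2a_m$, the linearization of \eqref{lift} expresses $V(t)\dot u$ as the image of $w(t+\cdot)\in C([-2a_m,0])$ under a fixed bounded operator that maps $1$ to $u_\lambda$. Consequently,
$$
\|V(t)\dot u-\phi(\dot u)u_\lambda\|\le Ce^{-\delta t}\|\dot u\|\ ,\qquad\phi(u_\lambda)=1\ ,\qquad\phi\circ V(t)=\phi\ .
$$

Fix $T$ such that $V(T)$ has norm at most $1/4$ on $\ker\phi$, and consider
$$
\Psi(u):=S_T(u)/\phi\big(S_T(u)\big)
$$
on the hyperplane $\{\phi=1\}$. Then $\Psi(u_\lambda)=u_\lambda$, and $D\Psi(u_\lambda)=V(T)$ on $\ker\phi$. Keeping $\phi$ and $T$ fixed, we find a closed ball $\mathbb{B}$ around $u_\lambda$ in this hyperplane such that, for all sufficiently close data, $\Psi$ maps $\mathbb{B}$ into its interior with Lipschitz constant at most $1/2$. Its fixed point $u_*$ depends continuously on the data. It belongs to $X^+$, being the limit of $\Psi^j(u_\lambda)$. For small $t$ the point $S_t(u_*)/\phi(S_t(u_*))$ lies in $\mathbb{B}$ and is fixed by $\Psi$, so it equals $u_*$. The semiflow property now implies $S_t(u_*)=e^{\lambda_*t}u_*$ with $e^{\lambda_*T}=\phi(S_T(u_*))$. Conversely, each persistent solution meeting $\mathbb{B}$ gives a fixed point of $\Psi$. Finally, for $u\in\mathbb{B}$,
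$$
e^{-\lambda_*jT}S_{jT}(u)=\Psi^j(u)\prod_{i=0}^{j-1}e^{-\lambda_*T}\phi\big(S_T(\Psi^i(u))\big)\ ,
$$
and the $i$-th factor is $1+O(2^{-i}\|u-u_*\|)$. This gives \eqref{stable} at the times $jT$. It extends to all times by the Lipschitz continuity of $S_t$, $0\le t\le T$, and to all $u\in X^+$ near $u_*$ by homogeneity.
\end{proof}

\begin{rem}
For the fertilities $n\beta$ the states $u_\lambda$ form a branch of persistent solutions with $n(\lambda)=1/R(\lambda;\beta)$. Comparing \eqref{Rl} and \eqref{Delta} we find $\Delta'(0)=n'(\lambda)/n(\lambda)$. Since $\Delta(z)\to1$ as $z\to+\infty$, Proposition~\ref{P1} shows that the branch is unstable wherever it is directed backward.
\end{rem}

\section{Applications to the Two-Sex Problem}\label{S3}

Theorem~\ref{T1} leaves open whether more than one persistent solution can be stable, whether \eqref{ages} is needed, and whether uniqueness entails stability. We settle these three points in turn.

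\subsection{Example}

We first let all women marry young and let the fertility of a couple depend on the age class of the husband. In a rapidly growing population most of the available men are young, and in a declining one most of them are old. Each class of husbands can then sustain its own growth rate.

\begin{thm}\label{T2}
Let $\theta\in(0,1)$. Let $\mu_f,\mu_m,\sigma,\rho$ be nonnegative, bounded, and continuous functions defined for all ages, with $\inf\rho>0$. Let $d\ge2$ and let $\lambda_1>\dots>\lambda_d$ be any real numbers. Then there are $a_m$ and smooth, nonnegative, compactly supported functions $h,g,\beta$ such that \eqref{f}--\eqref{B} has stable persistent solutions with growth rates $\lambda_1,\dots,\lambda_d$. For all sufficiently close data there are still $d$ stable persistent solutions with distinct growth rates.
\end{thm}

\begin{proof}
(i) We start with case (I). Fix nontrivial smooth functions $h_0,b\ge0$ supported in $[1,2]$ and $[2,3]$, respectively, and a nonnegative $\psi\in C_c^\infty((-1,4))$ that equals one on $[0,3]$. Put
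$$
\gamma_1:=0\ ,\qquad\gamma_{j+1}:=\gamma_j+\frac{\lambda_j+\lambda_{j+1}}{2}\ ,\qquad c_0:=\min_j\frac{\lambda_j-\lambda_{j+1}}{2}\ .
$$
Given $A\ge5$ and $\delta,w\in(0,1]$, let $a_m:=dA+5$ and $I_j:=[jA,jA+w]$ for $1\le j\le d$. Choose smooth functions $g_j\ge0$ supported in $I_j$ such that $k_j:=g_j\ell_m$ has integral $e^{\gamma_jA}$, and set
$$
h:=\delta h_0\ ,\qquad g:=\sum_{j=1}^dg_j\ ,\qquad b_j(x,y):=\delta^{-1}b(x)\,\psi(y-jA)\ .
$$
All constants below are independent of $A$, $\delta$, and $w$.

Fix $l\in\{1,\dots,d\}$ and let $q$ be the density belonging to $\lambda=\lambda_l$. We have $\hat k_j(\lambda_l)\asymp e^{A(\gamma_j-j\lambda_l)}$, and $\gamma_j-j\lambda_l\le\gamma_l-l\lambda_l-c_0$ for $j\ne l$. Taking $\delta=\delta(A)$ so small that also $\hat k_f(\lambda_l)\le e^{-c_0A}\hat k_l(\lambda_l)$ for every $l$, we obtain
\begin{equation}\label{conc}
\int_{J\setminus I_l}q(a)\,\rd a\le Ce^{-c_0A}\ .
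\end{equation}
We now use the husband's age at marriage $a=y-c$ in place of $y$. If $b(x)h_0(x-c)\ne0$ and $a\in I_i$, then $0\le c\le2$, so $\psi(y-jA)$ equals one for $j=i$ and zero otherwise. Hence
$$
\frac{b_j\,G\,e^{-\lambda_l(x+y-c)}}{\hat k(\lambda_l)}=W(x,c,a)\,q(a)\,\mathbf{1}_{I_j}(a)
$$
with the continuous function
$$
W(x,c,a):=2b(x)h_0(x-c)\,\ell_f(x-c)\,\rho(x-c,a)\,\Pi(x,a+c,c)\,e^{-\lambda_lx}\asymp b(x)h_0(x-c)\ .
$$
By \eqref{Rl} and \eqref{conc} it follows for large $A$ that $R(\lambda_l;b_l)\asymp1$ and that $R(\lambda_l;b_j)\le Ce^{-c_0A}$ for $j\ne l$. The linear system
\begin{equation}\label{sys}
\sum_{j=1}^dR(\lambda_l;b_j)\,n_j=1\ ,\quad1\le l\le d\ ,
\end{equation}
is thus uniquely solvable with $n_j\asymp1$. For $\beta:=\sum_jn_jb_j$ each $e^{\lambda_lt}u_{\lambda_l}$ is a persistent solution.

(ii) We next locate the zeros of $\Delta$ for $\lambda=\lambda_l$. In the variables $(x,c,a)$ we have $P=Wq\sum_jn_j\mathbf{1}_{I_j}$. By uniform continuity we may take $w=w(A)$ so small that $|W(x,c,a)-W(x,c,lA)|\le e^{-c_0A}$ for $a\in I_l$ and every $l$. Together with \eqref{conc} this gives
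$$
\big\|P-\tilde P\otimes q\big\|_{L_1}\le Ce^{-c_0A}\ ,\qquad\tilde P(x,c):=n_lW(x,c,lA)\ .
$$
Passing to the distributions of $c$ and of $y=a+c$, we see that $K_1:=P_y-P_c*q$ satisfies $\|K_1\|_{L_1}\le Ce^{-c_0A}$. As $K_1$ has integral zero and is supported in $[0,2a_m]$,
\begin{equation}\label{K1}
|\hat K_1(z)|\le CAe^{-c_0A}\min\{1,|z|\}\ ,\quad\re z\ge0\ .
\end{equation}
On the other hand, $P_x$ is a probability density on $[2,3]$ bounded by a constant $M$. We claim that, for some $c_1>0$ depending only on $M$,
\begin{equation}\label{Px}
|1-\hat P_x(z)|\ge c_1\min\{1,|z|\}\ ,\quad\re z\ge0\ .
\end{equation}
For $|z|\le1/5$ Taylor's formula gives $|1-\hat P_x(z)|\ge2|z|-\frac92|z|^2\ge|z|$. Let $|z|\ge1/5$ and consider the set of $x\in[2,3]$ with $\re e^{-zx}>1-\ve$. For small $\ve$ it is empty unless $|\operatorname{Im}z|\ge1/10$, and on it we have $\cos(x\operatorname{Im}z)>1-\ve$. Its measure is therefore at most $1/(2M)$ for some $\ve=\ve(M)>0$. Then $\re(1-\hat P_x(z))\ge\ve/2$, which proves \eqref{Px}.

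Since $\Delta=1-\hat P_x-\hat K_1$, we can fix $A$ so large that \eqref{K1} and \eqref{Px} yield $|\Delta(z)|\ge\frac{c_1}{2}\min\{1,|z|\}$ for $\re z\ge0$. Thus Proposition~\ref{P2} applies to each $u_{\lambda_l}$.

(iii) For $\eta>0$ choose $\lambda_l$-states $u_l^\eta$ of the $\eta$-system according to Lemma~\ref{L1}. By \eqref{bounds} and \eqref{pl} they converge to $u_{\lambda_l}$ as $\eta\to0$. For small $\eta$ the system \eqref{sys}, formed with these states, hence has a positive solution $(n_j^\eta)$, which converges to $(n_j)$. With the fertility $\sum_jn_j^\eta b_j$ the functions $e^{\lambda_lt}u_l^\eta$ are persistent solutions. Proposition~\ref{P2} shows that they are stable and that stable persistent solutions with nearby growth rates exist for all nearby data. Replacing $(h,g,\beta)$ by $(\eta h,\eta g,\beta/\eta)$ takes us back to \eqref{f}--\eqref{B}.
\end{proof}

Choosing $\lambda_1>0>\lambda_2$ we obtain one set of rates for which the solutions grow exponentially on an open subset of $X^+$ and die out exponentially on another.

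\subsection{Example}

We now suppose (II) and show that uniqueness does hold when the range of marriageable ages is short. Note that $\kappa=2\mu+\sigma$ is constant in this case.

\begin{prop}\label{P3}
Suppose {\rm(II)}, let $h$ vanish outside $[\alpha,2\alpha]$ for some $\alpha>0$, and let $\beta G\not\equiv0$. Then $R(\lambda;\beta)=1$, with $R$ as in \eqref{Rl}, holds for exactly one $\lambda\in\R$. Any persistent solution other than the corresponding $e^{\lambda t}u_\lambda$ has growth rate less than $-\kappa$. If $\int h\,\rd a\le1$, there is no other persistent solution.
\end{prop}

\begin{proof}
On the support of $G$ we have $x+y-c\ge2\alpha$. Multiply numerator and denominator in \eqref{Rl} by $e^{2\alpha\lambda}$. The numerator becomes a positive nonincreasing function of $\lambda$, while the denominator increases strictly from $0$ to $\infty$. Hence $R(\cdot;\beta)$ decreases strictly from $\infty$ to $0$.

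It remains to show, for arbitrary $\lambda$, that $u_\lambda$ is the only $\lambda$-state if $\lambda\ge-\kappa$ or $\int h\le1$. Given a $\lambda$-state, put $\tau_f:=2\int hm/N$ and $\tau_m:=2\int hf/N$, so that $\tau_f+\tau_m=2$ and $\int\Phi\,\rd y=\tau_fhf$. By \eqref{balance} and \eqref{chi} we have $f=\frac12e^{-(\lambda+\mu)a}\chi_{\tau_f}$, and similarly $m=\frac12e^{-(\lambda+\mu)a}\chi_{\tau_m}$. So we must prove that $\tau_f=\tau_m$. The identity $\tau_f\int hf=\tau_m\int hm$ says that $I(\tau_f)=I(\tau_m)$, where, by \eqref{chi} and an integration by parts,
\begin{align*}
I(\tau)&:=\int_J\tau h\chi_\tau e^{-(\lambda+\mu)a}\,\rd a\\
&\ =\big(1-\chi_\tau(a_m)\big)e^{-(\lambda+\mu)a_m}+(\lambda+\kappa)\int_J(1-\chi_\tau)e^{-(\lambda+\mu)a}\,\rd a\ .
\end{align*}
Moreover,
$$
\chi_\tau(a)=e^{-(\mu+\sigma)a-\tau\int_0^ah}+(\mu+\sigma)\int_0^ae^{-(\mu+\sigma)(a-r)-\tau\int_r^ah}\,\rd r
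$$
is nonincreasing in $\tau$, and strictly decreasing for $a=a_m$. If $\lambda\ge-\kappa$, then $I$ is therefore strictly increasing. If $\int h\le1$, we use that
$$
(1+s)e^{-(1+s)H}>(1-s)e^{-(1-s)H}\ ,\quad s\in(0,1)\ ,\quad H\in[0,1]\ .
$$
This gives $(1+s)\chi_{1+s}>(1-s)\chi_{1-s}$ and thus $I(1+s)>I(1-s)$. In either case $\tau_f=\tau_m$.
\end{proof}

In particular, Theorem~\ref{T1} fails for $h=g$ positive exactly on $(\alpha,\omega)$ with $\omega\le2\alpha$ and $\int h\le 1$, the other rates being as in (II). Condition \eqref{ages} is sharp in this sense.

\subsection{Example}

We finally show that a persistent solution, even a unique one, need not describe the long-term behavior. The reason is the product $B(t-x)B(t-y)$ in \eqref{ren}: a fluctuation of the births is passed on through both parents and can thereby be doubled.

Suppose (II). Fix $\lambda\in\R$ and a nonnegative $\beta_0\in C_c^\infty(J^2)$ with $\beta_0G\not\equiv0$. For $\zeta\in\C$ with $|\zeta|<1$ let
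$$
\Theta_\zeta(s):=\sum_{j\in\mathbb{Z}}\zeta_je^{ijs}>0\ ,\qquad\zeta_j:=\zeta^j\ ,\quad\zeta_{-j}:=\bar\zeta^{\,j}\quad\text{for } j\ge0\ ,
$$
be the Poisson kernel. Given $\nu>0$, let $\beta_{\nu,\zeta}$ be the multiple of $\beta_0(x,y)\Theta_\zeta(\nu x)\Theta_\zeta(\nu y)$ for which $R(\lambda;\beta_{\nu,\zeta})=1$.

\begin{thm}\label{T3}
Under these assumptions the following holds for all sufficiently large $\nu$.
\begin{itemize}
\item[(a)] For $\beta=\beta_{\nu,2/3}$ the persistent solution $e^{\lambda t}u_\lambda$ is unstable.
\item[(b)] There are $\ve_0>0$ and smooth functions $n(\ve)>0$, $\zeta(\ve)$, and $w(\ve)$ of $\ve\in(-\ve_0,\ve_0)$, with $n(0)=1$ and $w(0)=0$, such that for $\beta=n(\ve)\beta_{\nu,\zeta(\ve)}$ the system \eqref{f}--\eqref{B} has a nonnegative solution on $\R$ with birth rate
$$
B(t)=e^{\lambda t}\Big(1+\ve\big(\cos\nu t+w(\ve)(t)\big)\Big)\ .
$$
Here $w(\ve)$ is continuous and $2\pi/\nu$-periodic in $t$. For $\ve\ne0$ the age distribution of this solution is periodic and not constant.
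\end{itemize}
If $h$ vanishes outside an interval $[\alpha,2\alpha]$ and $\int h\,\rd a\le1$, then the system has exactly one persistent solution for each of these fertilities.
\end{thm}

\begin{proof}
The last assertion is due to Proposition~\ref{P3}. We denote by $\E_0$ the expectation belonging to $\beta_0$, and by $Q_\zeta$, $K_\zeta$, $\Delta_\zeta$ the objects belonging to $\beta_{\nu,\zeta}$. For an integer $l\ge0$ and $\xi\in\C$ we have
$$
\E_0\big[\Theta_\zeta(\nu x)\Theta_\zeta(\nu y)e^{-(il\nu+\xi)x}\big]=\sum_{j,j'}\zeta_j\zeta_{j'}\,\E_0\big[e^{i\nu((j-l)x+j'y)}e^{-\xi x}\big]\ .
$$
The term with $(j,j')=(l,0)$ is $\zeta^l\,\E_0[e^{-\xi x}]$. By the Riemann--Lebesgue lemma all other expectations tend to zero as $\nu\to\infty$, uniformly in $j,j',l$ and for bounded $\xi$. The series $\sum|\zeta_j\zeta_{j'}|$ and its analogue for the first derivatives with respect to $(\re\zeta,\operatorname{Im}\zeta)$ are bounded for $|\zeta|\le3/4$. The same holds with $x$ and $y$ interchanged. The case $l=0$, $\xi=0$ shows that the normalizing factor $\E_0[\Theta_\zeta(\nu x)\Theta_\zeta(\nu y)]$ tends to one. Since also $\hat q(il\nu+\xi)\to0$ for $l\ge1$, we conclude from \eqref{Delta} that
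\begin{equation}\label{high}
\Delta_\zeta(il\nu+\xi)=1-\zeta^l\,\E_0\big[e^{-\xi x}+e^{-\xi y}\big]+o(1)\quad\text{as }\nu\to\infty\ .
\end{equation}
This holds uniformly for $l\ge1$ and bounded $\xi$, and in $C^1$ with respect to $\zeta$ on $|\zeta|\le3/4$.

(a) For $l=1$ and $\zeta=2/3$ the limit in \eqref{high} is an entire function of $\xi$ that is negative at $0$ and tends to one as $\xi\to+\infty$. It thus has a positive zero. By Hurwitz's theorem $\Delta_{2/3}$ has a zero with positive real part if $\nu$ is large, and Proposition~\ref{P1} applies.

(b) By \eqref{high} the map $\zeta\mapsto\Delta_\zeta(i\nu)$ converges in $C^1$ to $1-2\zeta$. For large $\nu$ it hence has a zero $\zeta_*$ close to $1/2$ at which its real derivative $\Lambda:\C\to\C$ is invertible. Again by \eqref{high},
\begin{equation}\label{nonres}
|\Delta_{\zeta_*}(il\nu)|\ge1/4\ ,\quad l\ge2\ .
\end{equation}
Fix such a $\nu$. Let $Y$ be the space of real continuous $2\pi/\nu$-periodic functions, and let $Y_\perp$ consist of those whose Fourier coefficients of order $0$ and $\pm1$ vanish. The operator $K_{\zeta_*}*$ is compact on $Y$ and leaves $Y_\perp$ invariant. By \eqref{nonres} and the Fredholm alternative, $1-K_{\zeta_*}*$ is an automorphism of $Y_\perp$.

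We have to solve $v=nQ_\zeta(v)$. Following \cite{Cushing0,Walker}, we put $v=1+\ve(\cos\nu t+w)$ with $w\in Y_\perp$, write $n=1+\ve r$, and divide by $\ve$. As $Q_\zeta(1)=1$, this leads to $F(\ve,r,\zeta,w)=0$, where
$$
F:=\cos\nu t+w-r\,Q_\zeta(v)-\int_0^1DQ_\zeta\big(1+s\ve(\cos\nu t+w)\big)(\cos\nu t+w)\,\rd s
$$
is a smooth $Y$-valued map near $(0,0,\zeta_*,0)$. We have
$$
F(0,r,\zeta,w)=-r+\re\big(\Delta_\zeta(i\nu)e^{i\nu t}\big)+w-K_\zeta*w\ .
$$
This vanishes at $(r,\zeta,w)=(0,\zeta_*,0)$, and its derivative there,
$$
(\dot r,\dot\zeta,\dot w)\mapsto-\dot r+\re\big((\Lambda\dot\zeta)\,e^{i\nu t}\big)+\dot w-K_{\zeta_*}*\dot w\ ,
$$
is an isomorphism from $\R\times\C\times Y_\perp$ onto $Y$. The implicit function theorem provides $r(\ve)$, $\zeta(\ve)$, and $w(\ve)$. For small $\ve$ the function $v$ is positive, so Lemma~\ref{L2} yields the desired solution $u$, and $e^{-\lambda t}u(t)$ is periodic by \eqref{lift}. If its age distribution were constant, then $u$ would be persistent by homogeneity, and the periodic function $v$ would be an exponential, hence constant. This is not the case for $\ve\ne0$.
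\end{proof}

\begin{rems}
(a) The rates constructed above are not fitted to demographic data. In Theorem~\ref{T2} marriages are rare and correspondingly fertile, and in Theorem~\ref{T3} the fertility varies rapidly with age. The results show that a two-sex version of the Sharpe--Lotka theorem requires structural assumptions on the rates beyond smoothness and boundedness.

(b) We have not determined the stability of the solutions in Theorem~\ref{T1} or of the periodic age distributions in Theorem~\ref{T3}. Marriage functions that depend on $f(x)$ and $m(y)$ only pointwise are not covered by our arguments.
\end{rems}

\end{document}
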